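\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bX}{\mathbf X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Differential inclusions driven by paths of arbitrary roughness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the differential inclusion
\[
dz_t\in B(t,z_t)\,dt+F(t,z_t)\,d\bX_t
\]
has solutions when $\bX$ is a weak geometric $\alpha$-H\"older rough path, for any $\alpha\in(0,1]$, and $F$ is a set-valued map whose values need not be convex. The existence theorems of Bailleul, Brault and Coutin and of Benichou for such a coefficient require $\alpha>1/2$. Our assumption on $F$ is a Whitney condition on sets of jets, with a Dini modulus at the critical order $1/\alpha-1$. It is weaker than the known assumption already for $\alpha>1/2$, and we show that the Dini condition is necessary whenever $1/\alpha$ is not an integer. We also construct, for each $\beta\in(0,1)$, a $\beta$-H\"older map from $[0,1]$ into the compact subsets of the plane that has no selection of finite $1/\beta$-variation.
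\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
A differential inclusion $\dot z_t\in F(t,z_t)$ describes a system whose velocity is constrained without being prescribed. When the values of $F$ are not convex, a weak limit of admissible velocities need not be admissible, and $F$ may have no continuous selection. Filippov \cite{Filippov} nevertheless solved the inclusion for continuous $F$, by making the velocities of an Euler scheme oscillate little at every scale. The book \cite{AC} gives an account of the classical theory.

Bailleul, Brault and Coutin \cite{BBC} replaced time by an $\alpha$-H\"older path $x$ with $\alpha>1/2$. Their main theorem solves $dz_t\in F(z_t)dx_t$ when $F$ is bounded, compact-valued and $\gamma$-H\"older, with $\gamma>1/\alpha-1$. Benichou \cite{Benichou} has recently removed the boundedness assumption, treated more general domains, and obtained solutions that depend measurably on the data, under the same conditions on the exponents. Another line of work deals with convex values by means of set-valued Young integrals \cite{CMR,MM}. For $1/3<\alpha\le 1/2$, the results of \cite{BBC} allow a set-valued drift, but the coefficient of the rough path is single-valued. They are presented there as a first step towards a general theory, and we know of no later existence theorem with a set-valued coefficient in front of a rough path.

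We extend the main theorem of \cite{BBC} to every $\alpha\in(0,1]$, and we determine the exact regularity needed for existence when $1/\alpha$ is not an integer.

\subsection{Rough differential inclusions}
Fix $T>0$ and $\alpha\in(0,1]$, and set $N:=\lfloor1/\alpha\rfloor$. We study the inclusion
\begin{equation}\label{RDI}
dz_t\in B(t,z_t)\,dt+F(t,z_t)\,d\bX_t,\qquad z_0=\xi\in\R^d,
\end{equation}
where $B(t,y)\subset\R^d$ and $F(t,y)\subset L(\R^\ell,\R^d)$, for $(t,y)\in[0,T]\times\R^d$.

\medskip
\noindent\emph{Notations.}
\begin{itemize}
\item The driver $\bX=(X^I_{s,t})$ is a weak geometric $\alpha$-H\"older rough path over $\R^\ell$; see Appendix \ref{App}. It is indexed by the words $I$ in the letters $1,\dots,\ell$ of length $|I|\le N$, and $\sum_I$ denotes a sum over $1\le|I|\le N$. For $\alpha>1/2$ it is just a H\"older path.
\item We write $z_{s,t}:=z_t-z_s$. A two-index map $R$ has finite $q$-variation if the sums $\sum_{[s,t]\in\Pi}|R_{s,t}|^q$ are bounded over all partitions $\Pi$. The mesh of $\Pi$ is $|\Pi|$.
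\item A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. Thus $\omega(\lambda r)\le\lambda\omega(r)$ for $\lambda\ge1$.
\item $\cP$ is the space of polynomial maps $\R^d\to L(\R^\ell,\R^d)$ of degree at most $N-1$. For $y\in\R^d$ and $r>0$, set
\[
\|P\|_{y,r}:=\max_{0\le j\le N-1}r^{j-N+1}|D^jP(y)|,\qquad |P|_y:=\|P\|_{y,1}.
\]
The columns $P^1,\dots,P^\ell$ of $P$ are vector fields, and we define recursively $P^{iI}:=(DP^I)P^i$. Note that $P^I(y)$ is a fixed polynomial function of the $D^jP(y)$ with $j\le|I|-1$.
\end{itemize}

A rough integral involves derivatives of its integrand. We therefore measure the regularity of $F$ through sets of Taylor polynomials.

\begin{defn}
The map $F$ is \emph{of class $C^{N-1,\omega}$} if there are nonempty closed sets $\cF(t,y)\subset\cP$ such that $F(t,y)=\{P(y):P\in\cF(t,y)\}$ and the following holds. For all $(s,y)\ne(t,y')$ and $P\in\cF(s,y)$, there is $P'\in\cF(t,y')$ with
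\begin{equation}\label{W}
\|P'-P\|_{y',\rho}\le\omega(\rho),\qquad\rho:=|t-s|^\alpha+|y'-y|.
\end{equation}
We call $\cF$ a \emph{lift} of $F$. It is \emph{bounded} if $|P|_y$ is bounded uniformly in $t$, $y$ and $P\in\cF(t,y)$.
\end{defn}

For $N=1$ we have $\cF=F$, and the definition says that $F$ has closed values and modulus $\omega$ for the Hausdorff distance. If $G$ is a $C^{N-1}$ map and $D^{N-1}G$ has modulus $\omega$, then $F=\{G\}$ is lifted by the Taylor polynomials of $G$. It has no other lift, since \eqref{W} forces $G(y')-P(y')=o(|y'-y|^{N-1})$. In general \eqref{W} is Whitney's compatibility condition, imposed on sets of jets as in the work on smooth extension and selection problems \cite{Glaeser,Shvartsman,FIL}. It does not provide a selection to which one could apply the theory of rough differential equations. Indeed, Proposition \ref{PropExample} gives for every $N$ a map of this class with no continuous selection on any open set.

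\begin{defn}
Let $\cF$ be a lift of $F$. A \emph{solution} of \eqref{RDI} on $[0,S]$ is a triple $(z,P,w)$ of paths, with $z$ continuous and $w$ integrable, such that
\begin{itemize}
\item $P_t\in\cF(t,z_t)$ for all $t$, and $w_t\in B(t,z_t)$ for almost all $t$;
\item with $v^I_t:=P_t^I(z_t)$, one has for all $t$
\begin{equation}\label{Sol}
z_t=\xi+\int_0^tw_s\,ds+\lim_{|\Pi|\to0}\sum_{[r,s]\in\Pi}\sum_Iv^I_rX^I_{r,s},
\end{equation}
the limit being taken over all partitions of $[0,t]$.
\end{itemize}
The solution is \emph{controlled} if each remainder
\[
R^I_{s,t}:=v^I_t-\sum_{0\le|J|\le N-|I|}v^{JI}_sX^J_{s,t},\qquad 1\le|I|\le N,
\]
has finite $q_I$-variation for some $q_I$ with $1/q_I+|I|\alpha>1$.
\end{defn}

The velocity $v_t:=P_t(z_t)$ belongs to $F(t,z_t)$. For a controlled solution it is a controlled path in the variation sense, possibly with jumps, and the limit in \eqref{Sol} is the rough integral $\int_0^tv\,d\bX$; see \cite{Gubinelli,FZ}. When $N=1$ and $B=\{0\}$, the controlled solutions are the solutions of \cite{BBC,Benichou}.

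\begin{thm}\label{ThmMain}
Let $F$ be of class $C^{N-1,\omega}$, with lift $\cF$, and assume that
\begin{equation}\label{Dini}
\int_0^1\frac{\omega(r)}{r^{1/\alpha-N}}\,\frac{dr}r<\infty.
\end{equation}
Let $B$ be bounded, with nonempty compact values, and either lower semicontinuous, or upper semicontinuous with convex values. Let $\xi\in\R^d$ and $P_0\in\cF(0,\xi)$.
\begin{enumerate}
\item[(a)] For some $S\in(0,T]$, the inclusion \eqref{RDI} has a solution on $[0,S]$ starting from $(\xi,P_0)$, with $z$ $\alpha$-H\"older and $P$ c\`adl\`ag.
\item[(b)] If $N=1$, or if $\cF$ is bounded, one can take $S=T$.
\item[(c)] If $\omega(r)=cr^\theta$, so that \eqref{Dini} reads $\gamma:=N-1+\theta>1/\alpha-1$, the solutions in \textup{(a)} and \textup{(b)} can be taken controlled, with $R^I$ of finite $q$-variation for every $q>\frac1{\alpha(\gamma+1-|I|)}$.
\end{enumerate}
\end{thm}

The case $N=1$, $B=\{0\}$, $\omega(r)=cr^\gamma$ gives \cite[Theorem 1.1]{BBC} and the global existence result of \cite{Benichou}. Measurable dependence on the data extends as well, by Remark \ref{RemBorel}. Condition \eqref{Dini} also allows moduli equal to $r^{1/\alpha-N}|\log r|^{-\kappa}$ near $0$, with $\kappa>1$, which those results do not cover. The case $N=2$, $F=\{G\}$ gives the two theorems of \cite{BBC} on set-valued drifts, and saves one derivative of $G$ in the upper semicontinuous case; see Remark \ref{RemSingle}.

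\subsection{Necessity of the Dini condition}
Davie \cite[Examples 3 and 4]{Davie} showed that a differential equation with a coefficient of H\"older regularity exactly $1/\alpha-1$ may have no solution, for $1/\alpha\in(1,2)\cup(2,3)$. Series conditions similar to \eqref{Dini} go back, for Stieltjes integrals, to Young \cite{Young}. The next result shows that \eqref{Dini} is the exact threshold.

\begin{thm}\label{ThmSharp}
Assume that $1/\alpha$ is not an integer, and let $\omega$ be any modulus for which \eqref{Dini} fails. There exist $d=\ell$, a weak geometric $\alpha$-H\"older rough path $\bX$ on $[0,1]$, a point $\xi$, and a single-valued time-independent map $F$ of class $C^{N-1,\omega}$ with bounded lift, such that \eqref{RDI} with $B=\{0\}$ has no solution on any interval $[0,S]$, $S>0$.
\end{thm}

In particular, for $1/2<\alpha<1$, all Young inclusions whose coefficient has Hausdorff modulus $\omega$ are solvable if and only if $\int_0^1\omega(r)r^{-1/\alpha}dr<\infty$. We do not know whether \eqref{Dini} is necessary for $1/\alpha\in\{2,3,\dots\}$.

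\subsection{Selections at the critical exponent}
Chistyakov and Galkin \cite[Proposition 8.2]{CG} gave a H\"older compact-valued map on an interval with no continuous selection. In partial answer to a question of theirs, \cite[Theorem 1.2]{BBC} shows that a $\beta$-H\"older map with compact values in $\R^d$ has a selection of finite $p$-variation for every $p>1/\beta$. This leaves the case $p=1/\beta$, where the answer turns out to be negative.

\begin{thm}\label{ThmSelection}
For every $\beta\in(0,1)$ there is a $\beta$-H\"older map $F$ from $[0,1]$ into the nonempty compact subsets of $\R^2$, every selection of which has infinite $1/\beta$-variation on every interval of positive length.
\end{thm}

The dimension is minimal, since on the real line $\max F$ is a H\"older selection. Taking $\beta=\alpha\gamma<1$ and lifting $F$ by constant polynomials, one also sees that the range of $q$ in Theorem \ref{ThmMain}(c) cannot be enlarged for $|I|=1$.

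\medskip
Theorems \ref{ThmMain}, \ref{ThmSharp} and \ref{ThmSelection} are proved in Sections \ref{SecExistence}, \ref{SecSharp} and \ref{SecSelection} respectively. Appendix \ref{App} contains the facts about rough paths that we use.

\section{Existence of solutions}\label{SecExistence}

We prove Theorem \ref{ThmMain} with the step-$N$ Euler scheme of Davie \cite{Davie} and Friz and Victoir \cite{FV}. We combine it with the rule of \cite{BBC}, in the spirit of Filippov's method, by which the velocity at a dyadic time is chosen close to the velocity at its ancestor. The argument has two parts.
\begin{itemize}
\item We apply the rule to whole jets, and compare jets in a norm adapted to the time scale. This gives uniform bounds on dyadic intervals, and a limit.
\item The limiting jet may jump at every dyadic time. We estimate the effect of these jumps level by level, which proves \eqref{Sol} under \eqref{Dini} alone.
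\end{itemize}

Let $b$ be a bound for $B$, and let $\Lambda\ge|P_0|_\xi+1$. Constants $C$ depend only on $\alpha,\omega,d,\ell,b,\Lambda$ and a bound for $\|\bX\|$. For $0<S\le\min(1,T)$ and $n\ge0$, set
\[
h_n:=2^{-n}S,\qquad\omega_n:=\omega(h_n^\alpha),\qquad\eps_n:=\sum_{j\ge n}h_j^{N\alpha-1}\omega_j.
\]
By concavity, $h^{N\alpha-1}\omega(h^\alpha)$ is comparable to the integral in \eqref{Dini} taken over $[(h/2)^\alpha,h^\alpha]$. So $\eps_n$ is comparable to that integral over $[0,h_n^\alpha]$. Hence $\eps_n\downarrow0$, $\eps_0\le C$, and $\eps_0\to0$ as $S\to0$. Concavity and $N\alpha\le1$ also give
\begin{equation}\label{Eps}
h_n^\alpha\le C\omega_n,\qquad\sum_{j\ge n}\omega_j\le h_n^{1-N\alpha}\eps_n.
\end{equation}
For $Q\in\cP$ and $0<r'\le r$, the definition of the norms and Taylor's formula give
\begin{equation}\label{Norms}
\|Q\|_{y,r}\le\|Q\|_{y,r'}\le(r/r')^{N-1}\|Q\|_{y,r},\qquad\|Q\|_{y',r}\le e^{|y'-y|/r}\|Q\|_{y,r}.
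\end{equation}

Given $z$ and $P$ on a subset of $[0,S]$, and a measurable $w$ with $|w|\le b$, define $v^I$ and $R^I$ as above, and set
\[
E_{s,t}:=z_{s,t}-\int_s^tw_r\,dr-\sum_Iv^I_sX^I_{s,t}.
\]
Chen's relation yields, for $s\le t\le u$,
\begin{equation}\label{Chen}
E_{s,u}=E_{s,t}+E_{t,u}+\sum_IR^I_{s,t}X^I_{t,u}.
\end{equation}

\begin{lem}\label{LemR}
Assume that $0\le t-s\le h\le1$, that $|P_s|_{z_s},|P_t|_{z_t}\le\Lambda$, and that $|E_{s,t}|\le Mh$. Then, with a constant depending also on $M$,
\[
|R^I_{s,t}|\le Ch^{(N-|I|)\alpha}\big(h^\alpha+\|P_t-P_s\|_{z_t,h^\alpha}\big).
\]
\end{lem}

\begin{proof}
Let $y:=z_s+\sum_Iv^I_sX^I_{s,t}$, so that $|y-z_s|\le C$ and $|z_t-y|\le(M+b)h$. Write
\[
R^I_{s,t}=\big[P^I_t(z_t)-P^I_s(z_t)\big]+\big[P^I_s(z_t)-P^I_s(y)\big]+\Big[P^I_s(y)-\sum_{0\le|J|\le N-|I|}P^{JI}_s(z_s)X^J_{s,t}\Big].
\]
The first bracket is bounded by
\[
C\max_{j\le|I|-1}|D^j(P_t-P_s)(z_t)|\le Ch^{(N-|I|)\alpha}\|P_t-P_s\|_{z_t,h^\alpha}.
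\]
The second is bounded by $Ch\le Ch^{(N+1-|I|)\alpha}$. The third is bounded by $Ch^{(N+1-|I|)\alpha}$, by Lemma \ref{LemEuler}.
\end{proof}

\subsection{The approximation scheme}
Let $\cD_n:=\{ih_n:0\le i\le2^n\}$ and $\cD:=\bigcup_n\cD_n$. We write $[s,t]\in\cD_n$ when $s,t$ are consecutive points of $\cD_n$. The \emph{level} of $t\in\cD\setminus\{0\}$ is the least $n$ with $t\in\cD_n$, and its \emph{ancestor} is then $a(t):=t-h_n$. For any $t\in[0,S]$, we let $t_n$ be the largest point of $\cD_n$ not exceeding $t$.

Fix $m\ge0$. We define $(z^m_t,P^m_t)$ for $t\in\cD_m$, forward in time, starting from $(\xi,P_0)$. Suppose this has been done up to time $t<S$, and let $u:=t+h_m$. Choose a vector $w^m_t$ with $|w^m_t|\le b$, give $w^m$ this value on $[t,u)$, and set
\[
z^m_u:=z^m_t+h_mw^m_t+\sum_I(P^m_t)^I(z^m_t)X^I_{t,u}.
\]
Then choose $P^m_u\in\cF(u,z^m_u)$ by applying \eqref{W} to the jet $P^m_{a(u)}\in\cF(a(u),z^m_{a(u)})$. The choice of $w^m$ is specified in Section \ref{SecDrift}. It plays no role in the next estimates.

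\subsection{Uniform estimates on a short time interval}
We omit the superscript $m$ in this subsection.

\begin{prop}\label{PropBounds}
There is $S_0\in(0,1]$, depending on the same quantities as $C$, such that the following holds for $S\le\min(S_0,T)$, all $0\le n\le m$, and any choices made in the scheme:
\begin{align}
&|P_t|_{z_t}\le\Lambda,\quad|z_{s,t}|\le C|t-s|^\alpha&&\text{for }s,t\in\cD_m,\label{B1}\\
&|E_{s,t}|\le Ch_n\eps_n&&\text{for }[s,t]\in\cD_n,\label{B2}\\
&\|P_t-P_{a(t)}\|_{z_t,h_n^\alpha}\le C\omega_n&&\text{for $t$ of level }n,\label{B3}\\
&|R^I_{a(t),t}|\le Ch_n^{(N-|I|)\alpha}\omega_n&&\text{for $t$ of level }n.\label{B4}
\end{align}
\end{prop}

\begin{proof}
Let $t$ have level $n$. We first observe that
\begin{equation}\label{Obs}
|P_{a(t)}|_{z_{a(t)}}\le\Lambda\ \text{ and }\ |E_{a(t),t}|\le h_n\quad\Longrightarrow\quad|z_{a(t),t}|\le Ch_n^\alpha\ \text{ and \eqref{B3} holds}.
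\end{equation}
The bound on $z_{a(t),t}$ follows from the definition of $E$. It places the number $\rho$ used in the choice of $P_t$ in $[h_n^\alpha,Ch_n^\alpha]$, so \eqref{B3} follows from \eqref{W}, \eqref{Norms} and concavity.

Call $t$ \emph{good} if $|P_t|_{z_t}\le\Lambda$ and $|E_{a(t),t}|\le h_n$. Let $u\in\cD_m\setminus\{0\}$, and assume that all points of $\cD_m\cap(0,u)$ are good. They satisfy \eqref{B3} by \eqref{Obs}, hence \eqref{B4} by Lemma \ref{LemR} and \eqref{Eps}. We show that $u$ is good.

\smallskip
$\bullet$ Let $[s,u]\in\cD_n$, with $n\le m$. Bisect this interval repeatedly, using \eqref{Chen}. Since $E$ vanishes on the intervals of $\cD_m$,
\[
E_{s,u}=\sum_{j=n+1}^m\ \sum_{\substack{t\in(s,u)\\ \text{of level }j}}\ \sum_IR^I_{a(t),t}X^I_{t,t+h_j}.
\]
There are $2^{j-n-1}$ points of level $j$ in $(s,u)$, and they all satisfy \eqref{B4}. Hence
\[
|E_{s,u}|\le C\sum_{j>n}2^{j-n}h_j^{N\alpha}\omega_j\le Ch_n\eps_n.
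\]
This is at most $h_n$ if $S_0$ is small. Taking $s=a(u)$, we see that \eqref{Obs} applies to $u$ as well.

\smallskip
$\bullet$ Let $0=u^0<\dots<u^k=u$ be the chain with $u^{i-1}=a(u^i)$. The levels of $u^1,\dots,u^k$ are strictly increasing, so \eqref{Obs} gives $|z_{u^i}-\xi|\le CS^\alpha$ for all $i$. By \eqref{Norms}, \eqref{B3} and \eqref{Eps},
\[
|P_u|_{z_u}\le|P_0|_{z_u}+\sum_{i=1}^k|P_{u^i}-P_{u^{i-1}}|_{z_u}\le e^{CS^\alpha}(\Lambda-1)+C\eps_0.
\]
This is at most $\Lambda$ if $S_0$ is small.

\smallskip
The two conditions on $S_0$ do not depend on $u$ or $m$. By induction every point is good, and \eqref{B2}--\eqref{B4} have been proved along the way. Finally, \eqref{B2} gives $|z_{s,t}|\le Ch_n^\alpha$ for $[s,t]\in\cD_n$. Any interval with endpoints in $\cD_m$ splits into such intervals, with at most two of each length. This gives the H\"older bound in \eqref{B1}.
\end{proof}

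\subsection{Choice of the drift and passage to the limit}\label{SecDrift}
Fix $S\le\min(S_0,T)$. Whatever the choices in the scheme, there is a subsequence along which $(z^m_t,P^m_t)$ converges to some $(z_t,P_t)$ for every $t\in\cD$, and $w^m$ converges weakly-$*$ in $L^\infty$ to some $w$ with $|w|\le b$. The limit satisfies \eqref{B1}--\eqref{B4} at all levels. So $z$ extends to an $\alpha$-H\"older path on $[0,S]$, and \eqref{B1} implies that $z^m_{t_m}\to z_t$ for every $t$.

The graph of $\cF$ is closed. Indeed, if $Q_k\in\cF(s_k,y_k)$ and $(s_k,y_k,Q_k)\to(s,y,Q)$, then $\dist(Q_k,\cF(s,y))\to0$ by \eqref{W}, and $\cF(s,y)$ is closed. Therefore $P_t\in\cF(t,z_t)$ for $t\in\cD$.

\begin{lem}
The drifts $w^m$ and the subsequence can be chosen so that $w_t\in B(t,z_t)$ for almost all $t$.
\end{lem}

\begin{proof}
$\bullet$ \emph{Upper semicontinuous drift with convex values.} Choose $w^m_t\in B(t,z^m_t)$ at grid times. For $e\in\mathbb Q^d$, the function $\sigma_e(t,y):=\max_{q\in B(t,y)}e\cdot q$ is bounded and upper semicontinuous. By Fatou's lemma, $\int_Ae\cdot w_t\,dt\le\int_A\sigma_e(t,z_t)\,dt$ for every Borel set $A\subset[0,S]$. So for almost all $t$ we have $e\cdot w_t\le\sigma_e(t,z_t)$ for all $e\in\mathbb Q^d$, and convexity gives the result.

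\smallskip
$\bullet$ \emph{Lower semicontinuous drift.} We use nested finite covers, as in the classical polygonal method \cite{Filippov,Loj}. Let $H$ be the H\"older constant in \eqref{B1}, let $K:=[0,S]\times\{y:|y-\xi|\le H\}$, and let $\delta_k:=2^{-k}(b+1)$. We build a tree with finitely many nodes in each generation. A node of generation $k$ is a pair $(A,q)$, with $A\subset K$ compact, $|q|\le b$, and
\[
\dist(q,B(x))<\delta_k\qquad\text{for all }x\in A.
\]
The root is $(K,0)$. Given such a node and $x\in A$, choose $q_x\in B(x)$ with $|q_x-q|<\delta_k$. By lower semicontinuity there is $r_x>0$ such that $\dist(q_x,B(x'))<\delta_{k+1}$ whenever $|x'-x|\le2r_x$. Keep finitely many $x$ such that the open balls of centre $x$ and radius $r_x$ cover $A$. The children of $(A,q)$ are the corresponding pairs $(\{x'\in A:|x'-x|\le2r_x\},q_x)$. Choose integers $0=n_0<n_1<\cdots$ such that, for $k\ge1$, the number $h_{n_k}+Hh_{n_k}^\alpha$ is smaller than all the radii $r_x$ defining nodes of generation $k$.

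In the $m$-th scheme we attach a node of generation $k$ to each interval of $\cD_{n_k}$, for $n_k\le m$. The root is attached to $[0,S]$. When the scheme reaches the left endpoint $t$ of an interval of $\cD_{n_k}$, we take, in increasing order of $k$, a child of the node attached to the enclosing interval of $\cD_{n_{k-1}}$, such that $|(t,z^m_t)-x|<r_x$. By \eqref{B1}, the points $(u,z^m_u)$ stay in the set of this child at all grid times $u$ of the interval, so the procedure can be continued. (The bound \eqref{B1} applies to an unfinished run, which can be completed with zero drift.) Let $w^{m,k}$ be the step function on $[0,S)$ formed by the attached vectors $q$ of generation $k$. We take $w^m:=w^{m,k}$ for the largest $k$ with $n_k\le m$.

There are finitely many ways to attach the nodes of generation $k$. After a diagonal extraction, for each $k$ they do not depend on $m$ for $m$ large. Write $w^{(k)}$ for the resulting step function. Then $|w^m-w^{(k)}|\le2\delta_k$ for $m$ large, so $w^m\to w$ uniformly on $[0,S)$. As the sets of the nodes are closed, $(t,z_t)$ lies in the set of the node attached at time $t$. Hence $\dist(w_t,B(t,z_t))\le3\delta_k$ for every $k$ and every $t<S$.
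\end{proof}

\subsection{Convergence of the Riemann sums}\label{SecRiemann}
We first extend $P$ to all times, and treat pairs of times that lie in the same dyadic interval.

\begin{lem}\label{LemInside}
The limit $P_t:=\lim_nP_{t_n}$ defines a c\`adl\`ag extension of $P$ to $[0,S]$, with $P_t\in\cF(t,z_t)$ and $|P_t|_{z_t}\le\Lambda$. If $s\le t$ and $s_n=t_n$, then
\begin{equation}\label{Inside}
|E_{s,t}|\le Ch_n\eps_n,\qquad|R^I_{s,t}|\le Ch_n^{1-|I|\alpha}\eps_n.
\end{equation}
\end{lem}

\begin{proof}
For $j\ge1$, either $t_j=t_{j-1}$, or $t_j$ has level $j$ and ancestor $t_{j-1}$. Since $|z_t-z_{t_j}|\le Ch_j^\alpha$, we get from \eqref{B3} and \eqref{Norms}
\[
\|P_{t_j}-P_{t_{j-1}}\|_{z_t,h_j^\alpha}\le C\omega_j.
\]
So the c\`adl\`ag step functions $t\mapsto P_{t_n}$ converge uniformly. The first assertion follows, because $\cF$ has a closed graph. Summing over $j>n$ and using \eqref{Eps} gives $\|P_t-P_{t_n}\|_{z_t,h_n^\alpha}\le Ch_n^{1-N\alpha}\eps_n$. By \eqref{Norms}, we deduce that
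\[
\|P_t-P_s\|_{z_t,h_n^\alpha}\le Ch_n^{1-N\alpha}\eps_n\qquad\text{if }s_n=t_n.
\]
In view of Lemma \ref{LemR} and \eqref{Eps}, the first bound in \eqref{Inside} for a given pair $(s,t)$ thus implies the second.

By \eqref{Chen}, \eqref{B2} and \eqref{B4},
\[
|E_{t_{j-1},t}-E_{t_j,t}|\le|E_{t_{j-1},t_j}|+\sum_I|R^I_{t_{j-1},t_j}||X^I_{t_j,t}|\le Ch_j\eps_j.
\]
As $E_{t_j,t}\to0$, summing over $j>n$ proves \eqref{Inside} for all pairs of the form $(t_n,t)$. The general case follows from \eqref{Chen} applied to $s_n\le s\le t$.
\end{proof}

\begin{lem}\label{LemSums}
The sum $\sum_{[s,t]\in\Pi}|E_{s,t}|$ tends to $0$ with the mesh of the partition $\Pi$ of $[0,S]$.
\end{lem}

\begin{proof}
Let $s<t$, and let $n$ be such that $h_{n+1}<t-s\le h_n$. We claim that
\begin{equation}\label{Cross}
|E_{s,t}|\le Ch_n\eps_n+Ch_n^\alpha\sum_{\substack{0\le j\le n\\(s,t]\cap\cD_j\ne\emptyset}}h_j^{(N-1)\alpha}\omega_j.
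\end{equation}
If $s_n=t_n$, this follows from \eqref{Inside}. Otherwise $[r,u]:=[s_n,t_n]$ is an interval of $\cD_n$, and $u\in(s,t]$. Two applications of \eqref{Chen} give
\[
E_{s,t}=E_{r,u}+E_{u,t}-E_{r,s}-\sum_IR^I_{r,s}X^I_{s,t}+\sum_IR^I_{r,u}X^I_{u,t}.
\]
All the terms except the last sum are bounded by $Ch_n\eps_n$, by \eqref{B2} and \eqref{Inside}. Let $k\le n$ be the level of $u$. For $k<j\le n$, the point $u-h_j$ has level $j$ and ancestor $u-h_{j-1}$. So each difference in
\[
P_u-P_r=(P_u-P_{u-h_k})-\sum_{j=k+1}^n(P_{u-h_j}-P_{u-h_{j-1}})
\]
is estimated by \eqref{B3}. Use \eqref{Norms} to move its base point to $z_u$ at its own scale, and then to change the scale to $h_n^\alpha$. This gives
\begin{equation}\label{Jump}
\|P_u-P_r\|_{z_u,h_n^\alpha}\le C\sum_{j=k}^n(h_j/h_n)^{(N-1)\alpha}\omega_j.
\end{equation}
By Lemma \ref{LemR} and \eqref{Eps}, the last sum is then at most $Ch_n^\alpha\sum_{j=k}^nh_j^{(N-1)\alpha}\omega_j$. This proves \eqref{Cross}.

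Now let $|\Pi|\le h_\nu$. For each $j$, at most $2^j$ of the intervals $(s,t]$ of $\Pi$ meet $\cD_j$. Summing \eqref{Cross}, we obtain
\[
\sum_{[s,t]\in\Pi}|E_{s,t}|\le C\eps_\nu+C\sum_{j\ge0}2^j\min(h_\nu,h_j)^\alpha h_j^{(N-1)\alpha}\omega_j.
\]
The $j$-th term of the series is at most $h_j^{N\alpha-1}\omega_j$, which is summable. The right-hand side therefore tends to $0$ as $\nu\to\infty$, by dominated convergence.
\end{proof}

\subsection{Local and global solutions}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
A partition of $[0,t]$ extends to a partition of $[0,S]$ with the same mesh. So Lemma \ref{LemSums} gives \eqref{Sol}, and (a) is proved.

Under the assumption of (c) we have $\eps_n=Ch_n^{(\gamma+1)\alpha-1}$. Given an interval $[s,t]$ of a partition of $[0,S]$, let $n$ be the least integer such that $(s,t]$ meets $\cD_n$. At most $2^n$ intervals of the partition have a given $n$. If $n\ge1$, then $s_{n-1}=t_{n-1}$ and \eqref{Inside} applies. If $n=0$, we use that $R^I$ is bounded. Thus
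\[
\sum_{[s,t]\in\Pi}|R^I_{s,t}|^q\le C^q\sum_{n\ge0}2^n2^{-nq\alpha(\gamma+1-|I|)},
\]
which is finite in the stated range of $q$. Since $\alpha(\gamma+1)>1$, this range contains a $q$ with $1/q+|I|\alpha>1$.

For (b), we restart the construction at time $S$ from $(z_S,P_S)$, and repeat. If $\cF$ is bounded, the same $\Lambda$, and hence the same $S_0$, serves at each step. If $N=1$, take an integer $\lambda\ge\max(1,|P_0|)$. The path $z/\lambda$ has to solve the inclusion with coefficients $\lambda^{-1}B(t,\lambda y)$ and $\lambda^{-1}F(t,\lambda y)$. These still admit the bound $b$ and the modulus $\omega$, and the initial velocity now has norm at most $1$. So the time $S_0$ associated with $\Lambda=2$ serves at each step. In both cases we reach $T$ in finitely many steps.

A partition of $[0,T]$ has at most one interval containing a given junction time in its interior. These intervals contribute $O(|\Pi|^\alpha)$ to $\sum|E_{s,t}|$ and $O(1)$ to $\sum|R^I_{s,t}|^q$. Hence \eqref{Sol} and (c) hold for the concatenated paths.
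\end{proof}

\begin{rem}\label{RemSingle}
Let $N=2$ and $F=\{G\}$, with $G\in C^{1,\theta}_b$ and $(2+\theta)\alpha>1$. Taylor's formula bounds the left-hand side of \eqref{Jump} by $C\omega_n$. So $|E_{s,t}|\le C|t-s|^{(2+\theta)\alpha}$, and $(z,G(z))$ is a controlled path in the H\"older sense. We recover \cite[Theorems 1.3 and 1.4]{BBC}, the first of which assumes $G\in C^{2,\theta}_b$. A drift that is bounded only near $\xi$ is handled, for short times, by composing it with the projection onto a ball centred at $\xi$.
\end{rem}

\begin{rem}\label{RemBorel}
Let $B=\{0\}$. In case (b) one can choose the solution so that each $(z_t,P_t)$ is a Borel function of $(\xi,P_0,\bX)$, for the uniform topology on rough paths. Indeed, split the data into countably many Borel sets on which $|P_0|_\xi$ and $\|\bX\|$ are bounded, and rescale as above if $N=1$. On each of these sets, consider the families $(z_t,P_t)_{t\in\cD}$ that start from $(\xi,P_0)$ and satisfy $P_t\in\cF(t,z_t)$ and \eqref{B1}--\eqref{B4}. They form a nonempty compact subset of $(\R^d\times\cP)^{\cD}$, whose graph as a function of the data is closed. A Borel set with compact sections has a Borel selection \cite[Theorem 18.18]{Kechris}. Section \ref{SecRiemann} turns any such family into a solution by pointwise limits, and concatenation preserves measurability. We make no claim of adaptedness.
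\end{rem}

\section{Non-existence when the Dini condition fails}\label{SecSharp}

We now prove Theorem \ref{ThmSharp}. The idea of defining the coefficient along a curve whose increments are comparable to $|t-s|^\alpha$ is taken from Davie's examples \cite{Davie}. We use three classical results, for $\alpha\in(0,1)$ with $1/\alpha$ not an integer.
\begin{itemize}
\item (Assouad \cite{Assouad}.) There are an integer $e$ and a path $y:[0,1]\to\R^e$ such that $C^{-1}|t-s|^\alpha\le|y_{s,t}|\le C|t-s|^\alpha$.
\item (Whitney, Glaeser \cite{Glaeser}.) Let $f$ be a real function on a compact set $K\subset\R^e$, with $|f(p)-f(p')|\le C|p-p'|^{N-1}\omega(|p-p'|)$. Then $f$ has a compactly supported $C^{N-1}$ extension to $\R^e$ such that $D^jf=0$ on $K$ for $1\le j\le N-1$, and $D^{N-1}f$ has modulus $C'\omega$.
\item (Lyons, Victoir \cite{LV}.) Every $\alpha$-H\"older path in $\R^\ell$ is the first level of a weak geometric $\alpha$-H\"older rough path.
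\end{itemize}

Set $b_n:=2^{-n(N-1)\alpha}\omega(2^{-n\alpha})$, which decreases to $0$, and $a_n:=b_n-b_{n+1}$. The failure of \eqref{Dini} means that $\sum_n2^{n(1-\alpha)}b_n=\infty$. Writing $b_n=\sum_{j\ge n}a_j$ and exchanging the sums, we get
\begin{equation}\label{Diverge}
\sum_{n\ge0}2^{n(1-\alpha)}a_n=\infty.
\end{equation}
Define
\[
g_t:=\sum_{n\ge0}a_n\cos(2\pi2^nt),\qquad x_t:=\sum_{n\ge0}2^{-n\alpha}\sin(2\pi2^nt).
\]
The Weierstrass function $x$ is $\alpha$-H\"older.

\begin{lem}\label{LemLacunary}
One has $|g_{s,t}|\le C|y_{s,t}|^{N-1}\omega(|y_{s,t}|)$ on $[0,1]$. Moreover, for every $k\ge0$,
\[
\Sigma_m:=\sum_{0\le i<2^{m-k}}g_{i2^{-m}}\,x_{i2^{-m},(i+1)2^{-m}}\longrightarrow+\infty\qquad\text{as }m\to\infty.
\]
\end{lem}

\begin{proof}
Let $2^{-n-1}<|t-s|\le2^{-n}$. Concavity gives $a_j\le b_j\le2^{(n-j)N\alpha}b_n$ for $j\le n$. Since $N\alpha<1$,
\[
|g_{s,t}|\le2\pi\sum_{j<n}2^{j-n}a_j+2b_n\le Cb_n.
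\]
The first assertion follows, because $2^{-n\alpha}\le C|y_{s,t}|$.

The terms with $n<k$ in $g$ and $x$ are smooth. Removing them changes $\Sigma_m$ by a quantity bounded in $m$, as one sees using summation by parts for those of $g$. The terms of $x$ with $n\ge m-1$ vanish on the grid. For $k\le n\le m-2$, with $\vartheta_n:=2\pi2^{n-m}$, write
\[
\sin((i+1)\vartheta_n)-\sin(i\vartheta_n)=\sin\vartheta_n\cos(i\vartheta_n)+(\cos\vartheta_n-1)\sin(i\vartheta_n).
\]
Multiply by $\cos(i\vartheta_j)$, with $j\ge k$, and sum over $0\le i<2^{m-k}$. As $2^j\equiv\pm2^n$ modulo $2^m$ only if $j=n$, orthogonality of characters gives $2^{m-k-1}\sin\vartheta_n$ for $j=n$, and $0$ otherwise. Since $\sin\vartheta_n\ge2^{n-m+2}$,
\[
\Sigma_m=2^{m-k-1}\sum_{n=k}^{m-2}a_n2^{-n\alpha}\sin\vartheta_n+O(1)\ge2^{1-k}\sum_{n=k}^{m-2}2^{n(1-\alpha)}a_n+O(1).
\]
We conclude with \eqref{Diverge}.
\end{proof}

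\begin{proof}[Proof of Theorem \ref{ThmSharp}]
By Lemma \ref{LemLacunary}, the function $f(y_t):=g_t$ on $K=y([0,1])$ has a Whitney extension $f$ as above. Let $d=\ell=e+1$, let $\bX$ be a rough path above $(y,x)$, and let $\xi:=(y_0,0)$. For $z=(z',z'')\in\R^e\times\R$, set
\[
G(z):=\begin{pmatrix}\mathrm{Id}_e&0\\0&\kappa f(z')\end{pmatrix}.
\]
For $\kappa>0$ small, $F=\{G\}$ is of class $C^{N-1,\omega}$. Its unique lift consists of the Taylor polynomials of $G$, and is bounded.

Suppose that there is a solution on $[0,S]$. The first $e$ rows of $G$ are constant, so \eqref{Sol} gives $z'=y$. The derivatives of $G$ of orders $1,\dots,N-1$ then vanish at $z_t$, so $v^I_t=0$ for $|I|\ge2$. For $2^{-k}\le S$, the last coordinate of \eqref{Sol} at time $2^{-k}$ now says that $\kappa\Sigma_m$ has a finite limit. This contradicts Lemma \ref{LemLacunary}.
\end{proof}

\section{Obstructions to selection}\label{SecSelection}

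\subsection{Selections of finite $1/\beta$-variation}
Rapidly rotating subsets of a circle are the classical obstruction to continuous selection \cite{AC,CG}. Rescaled copies of such an example are combined in \cite{IDKO}, in an infinite-dimensional space, to rule out H\"older selections. Here we must also rule out selections with jumps. We add up rotating polygons with more and more sides. Following one vertex for long creates too much variation, while changing vertex often enough creates too many jumps.

\begin{proof}[Proof of Theorem \ref{ThmSelection}]
Let $p:=1/\beta>1$, and identify $\R^2$ with $\mathbb C$. Choose positive numbers $(r_n)_{n\ge2}$ decreasing so fast that, with $\tau_n:=r_n^p$,
\begin{equation}\label{Scales}
\sum_{j>n}jr_j\le r_n,\qquad2\pi\sum_{j<n}\frac{r_j}{\tau_j}\le\frac{r_n}{\tau_n}.
\end{equation}
This is possible because $r^{1-p}\to\infty$ as $r\to0$. For $\sigma$ in the compact space $\Omega:=\prod_{n\ge2}\mathbb Z/n\mathbb Z$, set
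\[
f_\sigma(t):=\sum_{n\ge2}nr_n\exp\Big(\frac{2\pi i}n\Big(\frac t{\tau_n}+\sigma_n\Big)\Big),\qquad F(t):=\{f_\sigma(t):\sigma\in\Omega\}.
\]
The series converges uniformly, so each $f_\sigma$ is continuous and each $F(t)$ is compact.

\smallskip
$\bullet$ \emph{Regularity of $F$.} The possible values of the $n$-th term form a regular $n$-gon. As a set it is $\tau_n$-periodic in $t$, and its vertices move at speed $2\pi r_n/\tau_n$. With $h=|t-s|$, the Hausdorff distance between $F(s)$ and $F(t)$ is therefore at most
\[
2\pi\sum_{\tau_n\le h}r_n+2\pi h\sum_{\tau_n>h}\frac{r_n}{\tau_n}\le8\pi h^\beta,
\]
since by \eqref{Scales} each sum is at most twice its largest term.

\smallskip
$\bullet$ \emph{Counting jumps.} Distinct vertices of the $n$-gon are at distance at least $2nr_n\sin(\pi/n)\ge4r_n$. Considering the first index at which $\sigma$ and $\sigma'$ differ, we get from \eqref{Scales}
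\begin{equation}\label{Sep}
|f_\sigma(t)-f_{\sigma'}(t)|\ge2r_n\qquad\text{if }(\sigma_2,\dots,\sigma_n)\ne(\sigma'_2,\dots,\sigma'_n).
\end{equation}
Let $f(t)=f_{\sigma(t)}(t)$ be a selection. Assume that on some interval $J$ of length $L>0$, all the sums $\sum|f(t)-f(s)|^p$ over non-overlapping subintervals $[s,t]$ are bounded by $V<\infty$. For $u\in J$, set
\[
o(u):=\limsup_{t\to u,\ t\in J}|f(t)-f(u)|,\qquad Z_n:=\{u\in J:o(u)\ge r_n\}.
\]
Then $\sum_uo(u)^p\le V$. As $r_n^p\mathbf 1_{Z_n}(u)\le o(u)^p$, dominated convergence gives
\begin{equation}\label{Few}
\tau_n\,\#Z_n\longrightarrow0.
\end{equation}
If $u\in J\setminus Z_n$, then $|f(t)-f_{\sigma(u)}(t)|<2r_n$ for $t\in J$ near $u$. By \eqref{Sep}, the vector $(\sigma_2(t),\dots,\sigma_n(t))$ is constant near $u$. It is thus constant on each subinterval of $J$ that misses $Z_n$.

\smallskip
$\bullet$ \emph{Variation between jumps.} Fix an integer $A\ge1$, let $n\ge2A$, and let $[s,t]\subset J$ have length $A\tau_n$ and miss $Z_n$. Between times $s$ and $t$, the $n$-th term of $f$ moves by $2nr_n\sin(\pi A/n)\ge4Ar_n$. By \eqref{Scales}, the earlier terms move by at most $Ar_n$ in total, and the later ones by at most $2r_n$. So $|f(t)-f(s)|\ge Ar_n$.

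The interval $J$ contains at least $L/(A\tau_n)-1$ consecutive closed intervals of length $A\tau_n$, and at most $2\#Z_n$ of them meet $Z_n$. Hence
\[
V\ge\Big(\frac L{A\tau_n}-1-2\#Z_n\Big)A^p\tau_n.
\]
Letting $n\to\infty$ and using \eqref{Few}, we get $V\ge LA^{p-1}$. As $A$ is arbitrary and $p>1$, this is a contradiction.
\end{proof}

\subsection{A smooth set-valued map with no local selection}
The following example satisfies the assumptions of Theorem \ref{ThmMain}(b) and (c). We view a complex number as a $2\times\ell$ matrix by placing it in the first column.

\begin{prop}\label{PropExample}
For every $N$ there is a time-independent, compact-valued map $F$ on $\R^2=\mathbb C$, of class $C^{N-1,\omega}$ with $\omega(r)=r$ and with a bounded lift, that has no continuous selection on any nonempty open set.
\end{prop}

\begin{proof}
Let $(p_n)_{n\ge1}$ be a dense sequence of distinct points. For positive numbers $c_n$ to be chosen, set
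\[
F(y):=\Big\{e^{-|y|^2}\sum_{n\ge1}c_n\zeta_n\ :\ \zeta_n^2=(y-p_n)^{2N+1}\text{ for all }n\Big\}.
\]
The local branches of $e^{-|y|^2}(y-p_n)^{N+1/2}$ have derivatives of orders $0,\dots,N$ that are bounded by some $M_n$ and tend to $0$ at $p_n$. We require $c_nM_n\le2^{-n}$. Let $\cF(y)$ be the compact set of sums $\sum c_nQ_n$, where $Q_n\in\cP$ is the Taylor polynomial at $y$ of one of these branches, and $Q_n=0$ if $y=p_n$. To check \eqref{W}, continue each branch along the segment $[y,y']$, taking either branch beyond $p_n$ if the segment meets that point, and apply Taylor's formula.

Suppose $c_1,\dots,c_n$ have been chosen. The product of the sums $\sum_{j\le n}\eta_jc_j\zeta_j$ over $\eta\in\{-1,0,1\}^n\setminus\{0\}$ is even in each $\zeta_j$, so it is a polynomial in $y$. No factor vanishes identically, since continuation around $p_j$ changes the sign of $\zeta_j$ only. So there is a circle $\Gamma_n$, of centre $p_n$ and radius less than $1/n$, on which the $2^n$ values of $e^{-|y|^2}\sum_{j\le n}c_j\zeta_j$ are at mutual distance at least some $\delta_n>0$. We require $c_jM_j\le2^{-j}\delta_n/4$ for $j>n$. Altogether, each $c_j$ is subject to finitely many conditions.

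On $\Gamma_n$, a point of $F(y)$ is within $\delta_n/4$ of exactly one of these $2^n$ values. A continuous selection on $\Gamma_n$ would therefore give a continuous square root $\zeta_n$ of $(y-p_n)^{2N+1}$ on $\Gamma_n$, which does not exist. Every nonempty open set contains some $\Gamma_n$.
\end{proof}

\appendix
\section{Basics on weak geometric rough paths}\label{App}

We refer to \cite{Lyons} and \cite[Chapters 7 and 9]{FV}. A weak geometric $\alpha$-H\"older rough path is a family of real numbers $X^I_{s,t}$, for $0\le s\le t\le T$ and $|I|\le N$, with $X^\emptyset=1$, that satisfies the shuffle relations and
\[
X^K_{s,u}=\sum_{JI=K}X^J_{s,t}X^I_{t,u}\quad(s\le t\le u),\qquad\|\bX\|:=\max_{1\le|I|\le N}\ \sup_{s<t}\frac{|X^I_{s,t}|^{1/|I|}}{|t-s|^\alpha}<\infty.
\]
The identity above is Chen's relation. Chow's theorem and the equivalence of homogeneous norms on the free nilpotent group \cite[Section 7.5]{FV} give the following. For all $s\le t$ there is a Lipschitz path $c:[0,1]\to\R^\ell$, of length at most $C_{N,\ell}\|\bX\||t-s|^\alpha$, such that
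\[
X^{i_1\dots i_n}_{s,t}=\int_{0<r_1<\dots<r_n<1}dc^{i_1}_{r_1}\cdots dc^{i_n}_{r_n},\qquad n\le N.
\]
The next lemma is a form of the standard Euler estimate \cite[Chapter 10]{FV}.

\begin{lem}\label{LemEuler}
Let $P\in\cP$ with $|P|_y\le\Lambda$, let $0\le t-s\le h\le1$, and set $y':=y+\sum_IP^I(y)X^I_{s,t}$. Then, for $1\le|I|\le N$,
\[
\Big|P^I(y')-\sum_{0\le|J|\le N-|I|}P^{JI}(y)X^J_{s,t}\Big|\le Ch^{(N+1-|I|)\alpha},
\]
where $C$ depends only on $N,d,\ell,\Lambda$ and a bound for $\|\bX\|$.
\end{lem}

\begin{proof}
We have $|y'-y|\le C$. Multiplying $P$ by a cutoff function, we get a smooth map $V$ that equals $P$ near $y$ and $y'$, and whose derivatives of order at most $N+1$ are bounded by $C$. Define $V^I$ in the same way as $P^I$. With $c$ as above, let $u$ solve $du_r=V(u_r)dc_r$, with $u_0=y$. Iterating the identity $dV^I(u_r)=\sum_iV^{iI}(u_r)dc^i_r$ gives
\[
|u_1-y'|\le Ch^{(N+1)\alpha},\qquad\Big|V^I(u_1)-\sum_{0\le|J|\le N-|I|}P^{JI}(y)X^J_{s,t}\Big|\le Ch^{(N+1-|I|)\alpha}.
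\]
The result follows, since $V^I$ is Lipschitz and $V^I(y')=P^I(y')$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Assouad} P. Assouad, Plongements lipschitziens dans $\R^n$, \emph{Bull. Soc. Math. France} 111 (1983), 429--448.

\bibitem{AC} J.-P. Aubin and A. Cellina, \emph{Differential Inclusions}, Springer, 1984.

\bibitem{BBC} I. Bailleul, A. Brault and L. Coutin, Young and rough differential inclusions, \emph{Rev. Mat. Iberoam.} 37 (2021), 1489--1512; arXiv:1812.06727.

\bibitem{Benichou} N. Benichou, Unbounded nonconvex Young differential inclusions: existence of a measurable selection of solutions, arXiv:2606.17112.

\bibitem{CG} V. V. Chistyakov and O. E. Galkin, On maps of bounded $p$-variation with $p>1$, \emph{Positivity} 2 (1998), 19--45.

\bibitem{CMR} L. Coutin, N. Marie and P. Raynaud de Fitte, On a set-valued Young integral with applications to differential inclusions, arXiv:2106.04006.

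\bibitem{Davie} A. M. Davie, Differential equations driven by rough paths: an approach via discrete approximation, \emph{Appl. Math. Res. Express} (2008); arXiv:0710.0772.

\bibitem{FIL} C. Fefferman, A. Israel and G. K. Luli, Finiteness principles for smooth selection, \emph{Geom. Funct. Anal.} 26 (2016), 422--477.

\bibitem{Filippov} A. F. Filippov, The existence of solutions of generalized differential equations, \emph{Math. Notes} 10 (1971), 608--611.

\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{FZ} P. Friz and H. Zhang, Differential equations driven by rough paths with jumps, \emph{J. Differential Equations} 264 (2018), 6226--6301.

\bibitem{Glaeser} G. Glaeser, \'Etude de quelques alg\`ebres tayloriennes, \emph{J. Analyse Math.} 6 (1958), 1--124.

\bibitem{Gubinelli} M. Gubinelli, Controlling rough paths, \emph{J. Funct. Anal.} 216 (2004), 86--140.

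\bibitem{IDKO} S. \.Ilter, H. Duru, A. Kitover and M. Orhon, H\"older selections under Stieltjes clocks: uniform disconnectedness and jump dominance, arXiv:2609.20706.

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Loj} S. \L ojasiewicz, Jr., The existence of solutions for lower semicontinuous orientor fields, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math.} 28 (1980), 483--487.

\bibitem{Lyons} T. Lyons, Differential equations driven by rough signals, \emph{Rev. Mat. Iberoam.} 14 (1998), 215--310.

\bibitem{LV} T. Lyons and N. Victoir, An extension theorem to rough paths, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24 (2007), 835--847.

\bibitem{MM} M. Michta and J. Motyl, Set-valued functions of bounded generalized variation and set-valued Young integrals, arXiv:2011.04285.

\bibitem{Shvartsman} P. Shvartsman, The Whitney extension problem and Lipschitz selections of set-valued mappings in jet-spaces, arXiv:math/0601711.

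\bibitem{Young} L. C. Young, General inequalities for Stieltjes integrals and the convergence of Fourier series, \emph{Math. Ann.} 115 (1938), 581--612.

\end{thebibliography}

\end{document}
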